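# Pair correlations of generalised Rudin–Shapiro sequences: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcovici, Stoll and Tahay proved that block-additive sequences built from difference matrices have the same correlations of order 2 as random sequences. We derive both of their main theorems from one short induction, which reduces an arbitrary shift to a change of the last digit. The proof is self-contained and takes about a page. It works on every interval and gives an error term of optimal order in the length for the pair frequencies. We also show that the constant printed in their estimate for differences is false in general, and we prove a sharp replacement.

## 1. Statement and background

Let $k\ge2$ and $\Sigma=\{0,\dots,k-1\}$, and let $G$ be a finite abelian group. Put $\lambda=k/|G|$. Let $f:\Sigma^2\to G$ satisfy $f(0,0)=0$ and the *difference condition*:

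> **(D)** For distinct $a,b\in\Sigma$, the map $h\mapsto f(b,h)-f(a,h)$ takes each value in $G$ exactly $\lambda$ times on $\Sigma$.

The associated *generalised Rudin–Shapiro sequence* is $u_n=\sum_{i\ge0} f(n_i,n_{i+1})$, where $n=\sum n_ik^i$ in base $k$. We read the second argument of $f$ modulo $k$. The only property of $u$ that we use is
$$u_{km+a}=u_m+f(a,m)\qquad(m\ge0,\ a\in\Sigma).\tag{1}$$
An *interval* means a finite set of consecutive non-negative integers.

**Theorem.** *Let $r\ge1$, and let $I$ be an interval with $N\ge1$ elements. For all $g,x,y\in G$,*
$$\left|\#\{n\in I:u_{n+r}-u_n=g\}-\frac N{|G|}\right|\le rk\bigl(1+\lambda\lfloor\log_kN\rfloor\bigr),\tag{A}$$
$$\left|\#\{n\in I:(u_n,u_{n+r})=(x,y)\}-\frac N{|G|^2}\right|\le 28\lambda kr\sqrt N.\tag{B}$$

### Previous results

Mauduit and Sárközy [MS] estimated the correlations of the classical Rudin–Shapiro sequence. For $g=0$ and $|G|=k$, an error term $O_k(r\log(N/r)+r)$ on initial intervals is due to Grant, Shallit and Stoll [GSS] when $k$ is prime, and to Tahay [T] when $G=\mathbb Z_p^e$. Related limiting and spectral results for Hadamard matrices appear in [F, FM, K].

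The general case is due to Marcovici, Stoll and Tahay [MST]. Their two main theorems concern $I=[0,N)$. Theorem 2.10 is an estimate of type (A), and Theorem 2.12 says that the left side of (B) is $o(N)$.

Theirs is the simplest earlier proof of the two statements that I know. For the first, they group integers into fibres according to how far the carry propagates in $n+r$. They then count the complete fibres by going through the digits of $N$. For the second, they construct a morphism, prove it primitive, and invoke the existence of frequencies for primitive morphisms. They then split digit expansions in half and apply a variant of the fibre count.

### What is new

1. **A simpler proof.** One lemma gives both statements. It needs no carry analysis, digit-by-digit counting, automata or Perron–Frobenius theory, and no prior proof that frequencies exist.

2. **Stronger conclusions.** Both estimates are uniform in the position of $I$. Estimate (B) gives a rate for [MST, Theorem 2.12], and its exponent $1/2$ is optimal whenever $|G|>1$.

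3. **The correct constant.** After repairing a misplaced factor $1/N$, [MST, Theorem 2.10] asserts (A) on $[0,N)$ with right side $rk(1+\log_kN)$. For $\lambda=1$ this follows from (A). For general $\lambda$ it is false, as Section 3 shows. Their Proposition 3.4 concludes that the signed error is at least $-\lambda rk(1+\log_kN)$, which yields an upper bound $|G|-1$ times as large in absolute value. Estimate (A) implies both of these bounds and is asymptotically attained.

### Sources of the ideas

Splitting modulo $k$ while allowing a periodic perturbation is the method of [GSS, T], who apply it to exponential sums; [GSS] credits it to Mauduit. Limiting forms of this recursion appear in [BG, K]. In [GSS, T] the shift $r=1$ is treated first, and a second induction handles larger shifts. Here we induct only on the length of the interval. Hermite's identity $\sum_{a\in\Sigma}\lfloor(a+r)/k\rfloor=r$ then handles all shifts at once, for pairs as well as differences.

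The unitary matrix argument in Step 3 goes back to Shapiro and Rudin [S, R]. The count that follows it is the Bose–Bush construction of an orthogonal array from a difference matrix [BB].

## 2. Proof of the theorem

For a sequence $w$ in a finite abelian group $X$, define
$$D_j(w)=\sup_{|I|\le k^j,\ z\in X}\left|\#\{n\in I:w(n)=z\}-\frac{|I|}{|X|}\right|,\qquad E_j(w)=\sum_{a\in\Sigma}D_j\bigl(m\mapsto w(km+a)\bigr),$$
where $I$ ranges over intervals. Clearly $D_0\le1$, and adding a constant to $w$ does not change $D_j(w)$. Splitting an interval into residue classes modulo $k$ therefore gives
$$D_{j+1}(w+v)\le E_j(w)\quad\text{for every $k$-periodic sequence $v$ in $X$.}\tag{2}$$

### Step 1. Reduction to a change of the last digit

**Lemma.** *Let $\phi:G^2\to X$ be a homomorphism, and put $w_r(n)=\phi(u_n,u_{n+r})$. Suppose that*
$$D_j\bigl(m\mapsto\phi(u_{km+a},u_{km+b})\bigr)\le B_j$$
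*for all $j\ge1$ and all distinct $a,b\in\Sigma$. Then, for all $r\ge1$ and $j\ge0$,*
$$D_{j+1}(w_r)\le E_j(w_r)\le rC_j,\qquad\text{where } C_j=k(1+B_1+\dots+B_j).$$

*Proof.* The first inequality is (2). We prove the second by induction on $j$, for all $r$ at once. It holds for $j=0$ because $E_0\le k$.

Let $j\ge1$. For each $a\in\Sigma$, write $a+r=ks_a+b_a$ with $b_a\in\Sigma$. The $b_a$ are a permutation of $\Sigma$, so summing gives $\sum_a s_a=r$. By (1),
$$w_r(km+a)=w_{s_a}(m)+\phi\bigl(f(a,m),f(b_a,m+s_a)\bigr),\tag{3}$$
and the last term is $k$-periodic in $m$.

If $s_a\ge1$, then (2) and the induction hypothesis bound the $a$-th summand of $E_j(w_r)$ by $E_{j-1}(w_{s_a})\le s_aC_{j-1}$. If $s_a=0$, then $a$ and $a+r$ are distinct elements of $\Sigma$, so that summand is at most $B_j$. Hence
$$E_j(w_r)\le rC_{j-1}+kB_j\le rC_j.\qquad\square$$

Put $\ell=\lfloor\log_kN\rfloor$, so that $k^\ell\le N<k^{\ell+1}$. The lemma bounds the left sides of (A) and (B) by $rC_\ell$, for $\phi(x,y)=y-x$ and $\phi(x,y)=(x,y)$ respectively. It remains to find $B_j$ in each case.

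### Step 2. Differences

Let $a\ne b$. By (1) and (D), the sequence
$$m\mapsto u_{km+b}-u_{km+a}=f(b,m)-f(a,m)$$
takes each value exactly $\lambda$ times in any $k$ consecutive terms. After removing complete periods from an interval, the actual and expected counts both lie in $[0,\lambda]$. So we may take $B_j=\lambda$. This proves (A).

### Step 3. Pairs

For a character $\chi$ of $G$ and an interval $I$, define $T(I)\in\mathbb C^\Sigma$ by
$$T(I)_h=\sum_{n\in I,\ n\equiv h\ (\mathrm{mod}\ k)}\chi(u_n).$$
Suppose that $\chi$ is non-trivial, and let $H=(\chi(f(a,h)))_{a,h\in\Sigma}$. By (D) we have $HH^*=k\,\mathrm{Id}$, so $H$ multiplies Euclidean norms by $\sqrt k$. By (1),
$$T(kJ+\Sigma)=H\,T(J)\quad\text{for every interval }J.\tag{4}$$

Any interval $I$ consists of a set $kJ+\Sigma$, where $J$ is a possibly empty interval with $|J|\le|I|/k$, and at most two further points in each residue class. Thus $\|T(I)\|\le\sqrt k\,(\|T(J)\|+2)$. Iterating, and using $\sum_{i=0}^jk^{i/2}\le\frac72k^{j/2}$, we get
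$$\|T(I)\|\le k^{j/2}+2\sum_{i=1}^jk^{i/2}\le8k^{j/2}\qquad(|I|\le k^j).$$
For the trivial character, $T(I)_h$ is within $1$ of $|I|/k$. Averaging $\overline{\chi(g)}\,T(I)_h$ over all characters now gives
$$\left|\#\{m\in I:m\equiv h\ (\mathrm{mod}\ k),\ u_m=g\}-\frac{|I|}{k|G|}\right|\le8k^{j/2}\qquad(|I|\le k^j).\tag{5}$$

Let $a\ne b$. By (1), we have $(u_{km+a},u_{km+b})=(x,y)$ exactly when the residue $h$ of $m$ satisfies
$$f(b,h)-f(a,h)=y-x\qquad\text{and}\qquad u_m=x-f(a,h).$$
The first equation has $\lambda$ solutions $h$. Sum (5) over them. Since $\lambda/(k|G|)=1/|G|^2$, we may take $B_j=8\lambda k^{j/2}$. Then
$$rC_\ell\le8\lambda kr\sum_{j=0}^\ell k^{j/2}\le28\lambda kr\sqrt N.$$
This proves (B). $\blacksquare$

The proof of the theorem is complete. The remaining sections give examples and extensions.

## 3. Sharpness

**The constant in (A).** Let $p$ be prime, $G=\mathbb Z_p$ and $k=p^2$, so that $\lambda=p$. For $0\le a_0,a_1,h_0,h_1<p$, put
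$$f(a_0+pa_1,\ h_0+ph_1)=a_0h_1+a_1h_0\pmod p.$$
The difference of two distinct rows is a non-zero linear form in $(h_0,h_1)$, so (D) holds.

Take $r=1$, $g=0$ and $I=[0,p^3)$. If $n=a_0+pa_1+p^2m$ with $0\le a_0,a_1,m<p$, then $u_n=a_1m$, independently of $a_0$. Hence $u_{n+1}=u_n$ for at least $p^3-p^2$ elements of $I$, whereas $N/|G|=p^2$. The error is therefore at least $p^3-2p^2$.

The bound asserted in [MST, Theorem 2.10] equals $\frac52p^2$ here, so it fails for every $p\ge5$. For $p=5$, the error is at least $75$ and the asserted bound is $62.5$.

The right side of (A) equals $p^3+p^2$. Letting $p\to\infty$ shows that (A) cannot be improved by any absolute constant factor less than $1$.

**The exponent in (B).** Let $u$ be any generalised Rudin–Shapiro sequence with $|G|>1$, and let $\chi$ be a non-trivial character. For $N=k^j$ and $h\in\Sigma$, put $S_h=\sum_{hN\le n<(h+1)N}\chi(u_n)$.

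By (4), $|S_h|$ is the modulus of the $h$-th entry of $(1,\dots,1)H^j$. Hence $\sum_h|S_h|^2=kN$, and $|S_h|\ge\sqrt N$ for some $h$. But $S_h$ is the sum over $(x,y)$ of $\chi(x)$ times the signed error in (B) on that interval. So, for every $r$, one of these errors has modulus at least $\sqrt N/|G|^2$.

## 4. Extensions

### Long shifts

Put $B_0=1$. The induction in the lemma also proves
$$E_j(w_r)\le k\sum_{t=0}^j\min(r,k^t)\,B_{j-t}.$$
Indeed, the summands with $s_a=0$ are covered by the term $t=0$. The others are covered by the terms $t\ge1$, because $\sum_a\min(s_a,k^{t-1})\le\min(r,k^t)$.

Suppose $r\le N$, take $j=\ell$, and split the sum according to whether $k^t\le r$. Summing geometric series shows that the right sides of (A) and (B) may be replaced by
$$\lambda kr\bigl(3+\log_k(N/r)\bigr)\qquad\text{and}\qquad56\lambda k\sqrt{rN}.$$
The first extends the error term of [GSS, T] to every $f$ satisfying (D). The second shows that pairs remain equidistributed whenever $r=o(N)$.

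### Higher dimension and rank

The argument also covers the extensions in [MST, §4 and §5.1]. Let $d\ge1$, $L\ge2$ and $K=k^{L-1}$, and now put $\Sigma=\{0,\dots,k-1\}^d$. Congruences are coordinatewise. Below, $h$ denotes a class modulo $K$ and $c$ a class modulo $K/k$. Every class modulo $K$ is uniquely of the form $kc+a$ with $a\in\Sigma$.

Suppose that $u:\mathbb N^d\to G$ satisfies (1), where $f(a,m)$ depends only on $a$ and on $m$ modulo $K$. Suppose also that, for all $a\ne b$ and all $c$, the difference $f(b,h)-f(a,h)$ takes each value in $G$ equally often over the $k^d$ classes $h\subset c$. The two settings of [MST] are $L=2$ and $d=1$.

**Proposition.** *For each non-zero $r\in\mathbb N^d$, the pairs $(u_n,u_{n+r})$, $n\in I$, become equidistributed in $G^2$ as the shortest side of the box $I\subset\mathbb N^d$ tends to infinity.*

*Proof.* All limits are over such boxes. For a non-trivial character $\chi$, define $T(I)$ as before, now indexed by classes modulo $K$. By (1),
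$$T(kJ+\Sigma)_{kc+a}=\sum_{h\subset c}\chi(f(a,h))\,T(J)_h.$$
For each $c$, the square matrix on the right has orthogonal rows. So $\|T(kJ+\Sigma)\|=k^{d/2}\|T(J)\|$.

A box $I$ differs from a box $kJ+\Sigma$ by $o(|I|)$ points. Hence $\tau=\limsup\|T(I)\|/|I|\le1$ satisfies $\tau\le k^{-d/2}\tau$, and $\tau=0$. Thus $u$ is equidistributed on each class $h$. By the count at the end of Step 3, for $a\ne b$ the pair $(u_{km+a},u_{km+b})$ is equidistributed as $m$ runs through any class $c$.

Now put
$$\delta_r(h)=\limsup\frac1{|I|}\max_{z\in G^2}\left|\#\{n\in I\cap h:(u_n,u_{n+r})=z\}-\frac{|I\cap h|}{|G|^2}\right|,\qquad e_r=\sum_h\delta_r(h)\le1.$$
Write $a+r=ks_a+b_a$ with $b_a\in\Sigma$, so that $\sum_as_a=k^{d-1}r$. If $s_a=0$, we have just shown that $\delta_r(kc+a)=0$. Otherwise we use (3), whose last term is now $K$-periodic, to get $\delta_r(kc+a)\le k^{-d}\sum_{h\subset c}\delta_{s_a}(h)$. Summing over $c$ and $a$ gives
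$$e_r\le k^{-d}\sum_{a:\,s_a\ne0}e_{s_a}.$$
Therefore $M=\sup_{r\ne0}e_r/\|r\|_1\le1$ satisfies $M\le M/k$, and $M=0$. $\square$
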